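\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=red, linkcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Eu}{\mathrm{E}}
\newcommand{\lE}{l_{\mathcal{E}}}
\newcommand{\lEs}{l_{\mathcal{E}}^{\,*}}
\newcommand{\im}{\operatorname{im}}

\numberwithin{equation}{section}

\title{A parity argument for a non-trivial conservation law\\
with a trivial characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Druzhkov's theorem that the presymplectic operator $D_x$ of the equation $u_t = 4u_x^3 + u_{xxx}$ is produced by no cosymmetry. As a consequence, $u_x^4\,dt\wedge dx$ defines a non-trivial conservation law with a vanishing characteristic once the equation $u_y = 0$ is adjoined. The proof rests on the symmetries $u\mapsto -u$, $u\mapsto u+\mathrm{const}$ and on the cosymmetry $\cos(\sqrt{8}\,u)$.
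\end{abstract}

\section{Introduction}

Conservation laws are usually found and compared by means of their characteristics. For systems of Cauchy--Kovalevskaya type nothing is lost in this way: a conservation law is trivial exactly when its characteristic vanishes on the system~\cite{Alonso, Olver}. Olver asked whether a non-trivial conservation law of a general Lagrangian system can have a vanishing characteristic~\cite{Olver0}. The question makes sense for non-Lagrangian systems too. With $n$ independent variables, such a conservation law is a non-zero element of the term $E_2^{\,0,\,n-1}$ of Vinogradov's $\mathcal{C}$-spectral sequence~\cite{Vin}.

A non-Lagrangian example that owes nothing to topology was found by Druzhkov~\cite{Dr}. He proved that the form $u_x^4\,dt\wedge dx$ defines a non-trivial conservation law of the system
\begin{align}
u_t - 4u_x^3 - u_{xxx} = 0\,,\qquad u_y = 0\,,
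\label{System}
\end{align}
although $(u_{xy}, 0)$ is a characteristic of this law. The result comes from his main theorem~\cite[Theorem~1]{Dr}, which states that the presymplectic structure with the operator $D_x$ of the potential mKdV equation
\begin{align}
u_t = 4u_x^3 + u_{xxx}
\label{pmKdV}
\end{align}
is not $d_1$-exact. His proof, the only one known to us, has three stages. Cosymmetries of order at most $6$ are excluded by direct computation. Five lemmas then analyze the leading terms of a hypothetical cosymmetry of higher order. Finally, the scaling symmetry is used to lower this order.

We prove both statements, in the same class of smooth functions, without any of these stages. The starting observation is that cosymmetries which are \emph{even} under $u\mapsto -u$ are easy to control: each of them is a function of $t,x,u$ annihilated by $\partial_u^2+8$. A potential for the presymplectic structure can be taken odd, but it gives rise to two even cosymmetries. The first is used to turn the potential into a symmetry $\varphi$ with $\partial_u\varphi = 1/2$. The second is the variational derivative of $\varphi\cos(\sqrt{8}\,u)$, and $\partial_u^2+8$ fails to annihilate it, for the same reason that it fails to annihilate $u\cos(\sqrt{8}\,u)$.

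Our argument shares with~\cite{Dr} the formula for the top coefficient of the determining equation and the elementary passage from~\eqref{System} to~\eqref{pmKdV}. Both are proved below. The trigonometric cosymmetry is also known, from the interpretation of mKdV as a motion of plane curves~\cite{GP, AM} (see Remark~\ref{RemCurves}).

Section~\ref{Section2} fixes notation and lists the textbook facts that we use. The theorem on the presymplectic structure is proved in Section~\ref{Section3}. In Section~\ref{Section4}, we deduce from it the non-triviality of the conservation law.

All functions are real and of class $C^\infty$. They may depend explicitly on the independent variables and on $u$, and no polynomiality is assumed.

\section{\label{Section2}Notation and standard facts}

General references for this section are~\cite{Olver, VinKr}.

\subsection{The equation}

\noindent
\textbf{Functions.} Let $\cE$ be the infinite prolongation of~\eqref{pmKdV}. It has global coordinates $t$, $x$, $u_0 = u$, $u_1 = u_x$, $u_2 = u_{xx}, \ldots$, each ranging over $\mathbb{R}$. The algebra $\cF(\cE)$ consists of smooth functions of finitely many coordinates. A function has \emph{order at most $s$} if it does not depend on $u_j$ for $j>s$. With $K = 4u_1^3+u_3$, the total derivatives on $\cE$ are the commuting vector fields
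\begin{align*}
D_x = \partial_x + \sum_{j\geqslant 0} u_{j+1}\partial_{u_j}\,,\qquad
D_t = \partial_t + \sum_{j\geqslant 0} D_x^{\,j}(K)\,\partial_{u_j}\,.
\end{align*}
The equality $D_x f = 0$ holds only for functions $f = f(t)$.

\vspace{1ex}
\noindent
\textbf{Linearizations.} For $f\in\cF(\cE)$, the linearization, its formal adjoint, and the variational derivative are
\begin{align*}
l_f = \sum_{j\geqslant 0} (\partial_{u_j}f)\, D_x^{\,j}\,,\qquad
l_f^{\,*} = \sum_{j\geqslant 0} (-D_x)^{j}\circ(\partial_{u_j}f)\,,\qquad
\Eu(f) = l_f^{\,*}(1)\,.
\end{align*}
Thus $\Eu$ is the Euler operator in the single independent variable $x$, with $t$ as a parameter. One has $l_{D_x f} = D_x\circ l_f$.

\vspace{1ex}
\noindent
\textbf{Symmetries and cosymmetries.} We identify infinitesimal symmetries with their characteristics. \emph{Symmetries} and \emph{cosymmetries} of $\cE$ are then the elements of $\cF(\cE)$ annihilated, respectively, by
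\begin{align*}
\lE &= D_t - l_K = D_t - 12u_1^2\,D_x - D_x^{\,3}\,,\\
\lEs &= -D_t - l_K^{\,*} = -D_t + D_x\circ 12u_1^2 + D_x^{\,3}\,.
\end{align*}
These expressions show that
\begin{align}
\lEs\circ D_x = -D_x\circ \lE\,.
\label{Intertwine}
\end{align}

\noindent
\textbf{Presymplectic structures.} We use the standard description of the $\mathcal{C}$-spectral sequence of an evolution equation~\cite{VinKr, KKV}, with the conventions of~\cite[Section~2.3]{Dr}. The group $E_1^{\,1,\,1}(\cE)$ is identified with the space of cosymmetries. Presymplectic structures, i.e., $d_1$-closed elements of $E_1^{\,2,\,1}(\cE)$, are identified with certain skew-adjoint differential operators in $D_x$. In these terms, $d_1$ sends a cosymmetry $\psi$ to $l_\psi - l_\psi^{\,*}$.

Let $\Omega$ be the presymplectic structure with the operator $D_x$. It comes from the Lagrangian $\lambda\,dt\wedge dx$, where
\begin{align}
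\lambda = \frac{u_tu_x}{2} - u_x^4 + \frac{u_{xx}^2}{2}\,.
\label{Lagr}
\end{align}
The class of $\Omega$ in $E_2^{\,2,\,1}(\cE)$ vanishes if and only if some $\psi\in\cF(\cE)$ satisfies
\begin{align}
\lEs(\psi) = 0\,,\qquad l_\psi - l_\psi^{\,*} = D_x\,.
\label{Potential}
\end{align}

\subsection{Formulae for the Euler operator}

The following properties of $\Eu$ are classical; see Theorems~4.7 and~5.92 and Section~5.3 of~\cite{Olver}. For all $f,g\in\cF(\cE)$,
\begin{align}
\ker\Eu = \im D_x\,,\qquad l_{\Eu(f)} = l_{\Eu(f)}^{\,*}\,,\qquad \Eu(fg) = l_f^{\,*}(g) + l_g^{\,*}(f)\,.
\label{Euler}
\end{align}
The first one holds globally and with smooth dependence on $t$, since the homotopy formula gives an explicit $D_x$-primitive.

Integration by parts gives $D_tf\equiv \partial_tf + K\,\Eu(f)$ modulo $\im D_x$. Therefore, by~\eqref{Euler},
\begin{align}
\Eu(D_tf) = \partial_t\Eu(f) + l_{\Eu(f)}(K) + l_K^{\,*}\big(\Eu(f)\big) = -\lEs\big(\Eu(f)\big)\,.
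\label{EulerDt}
\end{align}
Likewise, $D_t(\varphi\psi)\equiv \psi\,\lE(\varphi) - \varphi\,\lEs(\psi)$ modulo $\im D_x$. Taking $f = \varphi\psi$ in~\eqref{EulerDt}, we recover the familiar rule
\begin{align}
\varphi\in\ker\lE\,,\quad \psi\in\ker\lEs\qquad\Longrightarrow\qquad \Eu(\varphi\psi)\in\ker\lEs\,.
\label{Pairing}
\end{align}

\section{\label{Section3}The presymplectic structure has no potential}

Equation~\eqref{pmKdV} is invariant under translations of $u$ and under the reflection $u\mapsto -u$. Accordingly, $\partial_u$ commutes with $D_x$, $D_t$, $\lE$, $\lEs$, and $\Eu$. To use the reflection, we need the following

\begin{definition}
A function $f\in\cF(\cE)$ is \emph{even} if it is unchanged when all the $u_j$ are replaced by $-u_j$, with $t$ and $x$ fixed. It is \emph{odd} if it changes sign under this substitution.
\end{definition}

Every function is uniquely the sum of an even and an odd one. The operators $D_x$, $D_t$, $\lE$, $\lEs$ preserve parity, while $\partial_{u_j}$ and $\Eu$ reverse it. Since functions of $t$ are even,
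\begin{align}
f\ \text{is odd},\quad D_xf = 0\qquad\Longrightarrow\qquad f = 0\,.
\label{OddKernel}
\end{align}

Only one coefficient of the determining equation for cosymmetries will be needed. For $s\geqslant 1$, it also appears in~\cite[Proposition~2]{Dr}.

\begin{proposition}\label{PropTop}
Let $w\in\cF(\cE)$ have order at most $s$, where $s\geqslant 0$. Then
\begin{align*}
\partial_{u_{s+2}}\,\lEs(w) =
\begin{cases}
3D_x(\partial_{u_s}w)\,, & s\geqslant 1\,,\\
3D_x(\partial_{u}w) + 24u_1w\,, & s = 0\,.
\end{cases}
\end{align*}
\end{proposition}

\begin{proof}
Let dots stand for functions of order at most $s+1$. By the chain rule,
\begin{align*}
D_x^{\,3}w &= \sum_{j=0}^{s}u_{j+3}\,\partial_{u_j}w + 3u_{s+2}\,D_x(\partial_{u_s}w) + \ldots\,,\\
D_tw &= \sum_{j=0}^{s}u_{j+3}\,\partial_{u_j}w + \ldots\,,\\
D_x(12u_1^2w) &= 24u_1u_2w + \ldots
\end{align*}
Hence $\lEs(w) = 3u_{s+2}\,D_x(\partial_{u_s}w) + 24u_1u_2w + \ldots$, and it remains to apply $\partial_{u_{s+2}}$.
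\end{proof}

For even cosymmetries, this coefficient alone settles all orders at once.

\begin{lemma}\label{LemEven}
Every even cosymmetry $w$ depends only on $t,x,u$ and satisfies
\begin{align*}
(\partial_u^2+8)\,w = 0\,.
\end{align*}
The function $\sigma = \cos(\sqrt{8}\,u)$ is an even cosymmetry.
\end{lemma}

\begin{proof}
Suppose that $w$ has order at most $s$, where $s\geqslant 1$. The function $\partial_{u_s}w$ is odd, and Proposition~\ref{PropTop} gives $D_x(\partial_{u_s}w) = 0$. By~\eqref{OddKernel}, $\partial_{u_s}w = 0$, so $w$ has order at most $s-1$. It follows that $w = w(t,x,u)$. The case $s=0$ of Proposition~\ref{PropTop} now reads
\begin{align*}
3\,\partial_x\partial_uw + 3u_1\,(\partial_u^2w + 8w) = 0\,,
\end{align*}
and the coefficient of $u_1$ must vanish.

For any function $\sigma = \sigma(u)$, we have
\begin{align*}
\lEs(\sigma) &= -(4u_1^3+u_3)\,\sigma' + (24u_1u_2\,\sigma + 12u_1^3\,\sigma') + (u_3\,\sigma' + 3u_1u_2\,\sigma'' + u_1^3\,\sigma''')\\
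&= 3u_1u_2\,(\sigma''+8\sigma) + u_1^3\,(\sigma''+8\sigma)'\,.
\end{align*}
This vanishes for $\sigma = \cos(\sqrt{8}\,u)$.
\end{proof}

Next, we integrate a potential of $\Omega$ with respect to $x$.

\begin{lemma}\label{LemSym}
If~\eqref{Potential} has a solution, then $\cE$ has an odd symmetry $\varphi$ with $\partial_u\varphi = 1/2$.
\end{lemma}

\begin{proof}
Let $\psi$ be a solution. Its even and odd parts are both cosymmetries. They contribute to $l_\psi - l_\psi^{\,*}$ operators with odd and even coefficients, respectively. Since the coefficients of the operator $1\cdot D_x$ are even, the odd part alone solves~\eqref{Potential}. So we may assume that $\psi$ is odd.

Then $w = \partial_u\psi$ is an even cosymmetry. By Lemma~\ref{LemEven}, the odd cosymmetry $\partial_uw$ depends only on $t,x,u$. Its linearization is thus a multiplication operator, which is self-adjoint. Hence $\psi + \frac18\partial_uw$ is another odd solution of~\eqref{Potential}, and its $u$-derivative is $w + \frac18\partial_u^2w = 0$. So we may also assume that $\partial_u\psi = 0$.

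Applying both sides of $l_\psi - l_\psi^{\,*} = D_x$ to the function $1$, we find $\Eu(\psi) = \partial_u\psi = 0$. By~\eqref{Euler}, $\psi = D_x\varphi$ for some $\varphi\in\cF(\cE)$, which we replace by its odd part. By~\eqref{Intertwine}, $D_x$ annihilates the odd function $\lE(\varphi)$. Thus $\varphi$ is a symmetry, by~\eqref{OddKernel}.

Finally, $D_x(\partial_u\varphi) = \partial_u\psi = 0$, so $c = \partial_u\varphi$ is a function of $t$. Write $l_\varphi = c + B\circ D_x$, where $B$ is a differential operator in $D_x$. Then $l_\psi = cD_x + D_x\circ B\circ D_x$, and the second equation in~\eqref{Potential} becomes
\begin{align*}
(1-2c)\,D_x = D_x\circ(B-B^*)\circ D_x\,.
\end{align*}
The operator on the right is either zero or of order at least $2$. Therefore $c = 1/2$.
\end{proof}

Pairing this symmetry with $\sigma$, we obtain the main theorem of~\cite{Dr}.

\begin{theorem}\label{MainTheo}
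No cosymmetry $\psi$ of the potential mKdV equation satisfies $l_\psi - l_\psi^{\,*} = D_x$. In other words, the class of $\Omega$ in $E_2^{\,2,\,1}(\cE)$ is non-zero.
\end{theorem}

\begin{proof}
Assume the contrary. Take $\varphi$ from Lemma~\ref{LemSym} and $\sigma = \cos(\sqrt{8}\,u)$. The product $\varphi\sigma$ is odd, so $\Eu(\varphi\sigma)$ is an even cosymmetry by~\eqref{Pairing}. Since $\partial_u\varphi = 1/2$ and $\sigma'' = -8\sigma$, we have $(\partial_u^2+8)(\varphi\sigma) = \sigma'$. Lemma~\ref{LemEven} now gives
\begin{align*}
0 = (\partial_u^2+8)\,\Eu(\varphi\sigma) = \Eu\big((\partial_u^2+8)(\varphi\sigma)\big) = \Eu(\sigma') = -8\cos(\sqrt{8}\,u)\,,
\end{align*}
which is absurd.
\end{proof}

\begin{remark}\label{RemCurves}
The function $\theta = \sqrt{8}\,u$ satisfies $\theta_t = \theta_{xxx} + \frac12\theta_x^3$. This is the equation for the tangent angle of a plane curve with arclength $x$ moving by the mKdV flow; see~\cite{GP} and~\cite[Section~3.3]{AM}. The functions $\cos\theta$ and $\sin\theta$ are the $x$-derivatives of the Cartesian coordinates of the curve, and they are conserved densities. Up to a constant factor, $\sigma$ is the characteristic of the second one.
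\end{remark}

\section{\label{Section4}On the conservation law of the overdetermined system}

Let $\cE'$ be the infinite prolongation of~\eqref{System}. Its coordinates are those of $\cE$ together with $y$, and its total derivatives are $D_t$, $D_x$, and $D_y = \partial_y$. A conservation law of $\cE'$ is a horizontal $2$-form closed under
\begin{align*}
d_h = dt\wedge D_t + dx\wedge D_x + dy\wedge D_y\,,
\end{align*}
taken modulo $d_h$-exact forms. A pair $(Q_1,Q_2)$ of functions on the jet space is a \emph{characteristic} of a conservation law if
\begin{align*}
\big(Q_1\,(u_t-4u_x^3-u_{xxx}) + Q_2\,u_y\big)\,dt\wedge dx\wedge dy = d_h\mu
\end{align*}
on the jet space, for some horizontal form $\mu$ whose restriction to $\cE'$ represents this law.

In~\cite{Dr}, the next statement is derived from Theorem~\ref{MainTheo} by means of the differential $d_2$ and internal Lagrangians. For the system at hand, formula~\eqref{EulerDt} is enough.

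\begin{theorem}\label{TheoCL}
The form $u_x^4\,dt\wedge dx$ represents a non-trivial conservation law of~\eqref{System}. This law has the characteristic $(u_{xy},0)$, which vanishes on $\cE'$.
\end{theorem}

\begin{proof}
The form is $d_h$-closed because $D_y(u_1^4) = 0$ on $\cE'$. The characteristic is read off, as in~\cite{Dr}, from the identity
\begin{align*}
u_{xy}\,(u_t-4u_x^3-u_{xxx}) = D_t\Big(\!-\frac{u_xu_y}{2}\Big) + D_x\Big(\frac{u_tu_y}{2} - u_{xx}u_{xy}\Big) + D_y(\lambda)\,.
\end{align*}
It holds on the jet space, with $\lambda$ given by~\eqref{Lagr}, as one checks by expanding the right-hand side. On $\cE'$, the first two components of this current vanish, and $\lambda = u_1^4 + D_x(u_1u_2/2)$. The corresponding form therefore restricts to
\begin{align*}
\lambda\,dt\wedge dx = u_1^4\,dt\wedge dx - d_h\Big(\frac{u_1u_2}{2}\,dt\Big)\,.
\end{align*}

Suppose that $u_1^4\,dt\wedge dx = d_h(g_1\,dt + g_2\,dx + g_3\,dy)$ on $\cE'$. Comparing the coefficients of $dt\wedge dx$ and setting $y=0$, we get functions $f,g\in\cF(\cE)$ with
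\begin{align*}
u_1^4 = D_tg - D_xf\,.
\end{align*}
By~\eqref{EulerDt}, $\lEs\big(\Eu(g)\big) = -\Eu(u_1^4) = 4D_x(u_1^3)$. On the other hand,
\begin{align*}
\lEs(u_1) = D_x(-K + 12u_1^3 + u_3) = 8D_x(u_1^3)\,.
\end{align*}
Hence
\begin{align*}
\psi = \frac{u_1}{2} - \Eu(g)
\end{align*}
is a cosymmetry. Since $l_{\Eu(g)}$ is self-adjoint, $l_\psi - l_\psi^{\,*} = D_x$. This is impossible by Theorem~\ref{MainTheo}.
\end{proof}

\begin{remark}
The image of a conservation law under $d_1$ is the variational $1$-form determined by the restriction of any of its characteristics to the system~\cite{VinKr}. The conservation law of Theorem~\ref{TheoCL} is thus a non-zero element of $\ker d_1^{\,0,\,2} = E_2^{\,0,\,2}(\cE')$.
\end{remark}

\section{Conclusion}

The proof suggests a simple reading of the obstruction. A potential for $\Omega$ would yield a symmetry of the form $u/2 + h(t,x,u_1,u_2,\ldots)$, which stretches the $u$-axis. But the even cosymmetries of the equation single out the frequency $\sqrt{8}$ on this axis, and no symmetry can change it.

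The argument relies on the special cosymmetry $\cos(\sqrt{8}\,u)$, and it does not address Olver's question for Lagrangian systems. It would be interesting to know whether a rigid frequency can play the same role for a gauge system.

\end{document}
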